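\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{eme}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\ET}{\operatorname{ET}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
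\newcommand{\sa}{\mathrm{sa}}
\newcommand{\andeqn}{\qquad\mbox{and}\qquad}
\newcommand{\sft}[1]{\langle #1 \rangle}

\title[Pureness of tensor products]{Pureness of the tensor product of a
simple pure C*-algebra with an exact C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether pureness passes to minimal tensor products.
Let $A$ be a simple unital pure C*-algebra on which every quasitrace is a
trace (this is automatic if $A$ is exact), and let $B$ be any exact
C*-algebra. We prove that $A \otimes B$ is pure, that is,
$\Cu(A \otimes B)$ is almost unperforated and almost divisible.
Nothing is assumed about the ideals or traces of $B$, or about the trace
simplex of $A$. The proof first solves a comparison problem up to a
tracially small remainder, then moves the remainder into $A$ and absorbs
it there. Its main ingredient is a restricted invertibility theorem which
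holds uniformly over a simplex of traces. As a consequence,
$C^*_{\mathrm{r}}(F_2 \times H)$ is pure for every exact group $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A C*-algebra is \emph{pure} if its Cuntz semigroup is almost unperforated
and almost divisible. Winter introduced this notion in \cite{Win12} as the
counterpart, in comparison theory, of absorption of the Jiang--Su algebra
$\cZ$. Every $\cZ$-stable C*-algebra is pure \cite{Ror04, APTV}, and the
converse for separable simple nuclear algebras is part of the recent
solution of the Toms--Winter conjecture \cite{OAI26a, EHSSTW}. Without
nuclearity, pureness is much more common than $\cZ$-stability. For
instance, it holds for the reduced C*-algebras of nonabelian free groups
and of many other groups \cite{AGKP25, Oza25, FKOP}, and for various
crossed products \cite{ABMPS}.

If $A$ is $\cZ$-stable, then so is $A \otimes B$ for every $B$.
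(All tensor products in this paper are minimal.) It is a basic open problem
whether pureness behaves in the same way:
\begin{equation}\label{Problem}
A \mbox{ is pure}
\quad \overset{?}{\Longrightarrow} \quad
A \otimes B \mbox{ is pure}.
\end{equation}
The difficulty is that a pure algebra need not have any useful central
sequences. We know of three partial answers. Seth and Vilalta \cite{SV26}
proved (\ref{Problem}) when $B$ is commutative or, more generally,
approximately subhomogeneous, for a class of algebras $A$ which includes
the simple ones. Ozawa \cite{Oza25} showed that, among exact algebras,
tensor products preserve Robert's selflessness \cite{Rob25}; in the finite
case this concerns simple algebras with a unique trace. Finally, if $A$ is
strongly purely infinite and $B$ is exact, then $A \otimes B$ is strongly
purely infinite \cite{KS}.

We settle (\ref{Problem}) for simple unital exact $A$ and arbitrary exact
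$B$. In fact, less is needed of $A$. We show in Theorem~\ref{Main}:
\begin{quote}
\emph{If $A$ is a simple unital pure C*-algebra on which every normalized
$2$-quasitrace is a trace, and $B$ is an exact C*-algebra, then
$A \otimes B$ is pure.}
\end{quote}
Here $B$ may be non-simple and non-nuclear, and may have both finite and
infinite subquotients. The trace simplex of $A$ is arbitrary.
We do not treat non-simple or stably projectionless $A$, nor non-exact $B$.

The plan of the proof comes from work of Asadi-Vasfi and Elliott
\cite[Proposition~3.10 and Theorem~4.3]{AE25}, which builds on
\cite{AGP21}. They show that comparison of soft elements descends from an
algebra to the fixed point algebra of a finite group action with the weak
tracial Rokhlin property. They obtain the comparison up to a tracially small
remainder, arrange that the remainder is invariant, and absorb it into a
spare piece of a soft element. We apply this scheme to the inclusion
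$A \subset A \otimes B$. By exactness, norm estimates can be checked in
algebras $A \otimes M_K$, and $A$ is the fixed point algebra of a finite
group acting on $A \otimes M_K$. Averaging moves a small remainder into $A$,
where soft elements absorb it (Proposition~\ref{Descent}).

There are no Rokhlin towers here, and $K$ depends on the accuracy required.
So we need a lower bound which is independent of $K$. It is provided by
Theorem~\ref{RI}, a version of the restricted invertibility principle of
Bourgain and Tzafriri \cite{BT87}. The barrier computation in its proof is
that of Spielman and Srivastava \cite{SS12} (see also \cite{BSS12}). What we
add is a matrix-valued potential, and a way of carrying out each step for
all traces simultaneously.

\subsection*{Organization of the paper}
Section~\ref{SecPrelim} collects facts on the Cuntz semigroup, slice maps,
and the tracial ultrapower. Section~\ref{SecRI} contains the restricted
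invertibility theorem. In Section~\ref{SecMain}, we pass from the tracial
ultrapower back to $A$ and prove the main theorem.
Section~\ref{SecEx} gives examples and a question.

\section{Preliminaries}\label{SecPrelim}

\begin{ntn}
For a C*-algebra $D$ and $a \in D_+$, put $\her(a) = \overline{aDa}$. We
write $\T(D)$ for the tracial states, and $\ET(D)$ for the lower
semicontinuous traces $D_+ \to [0, \infty]$. Traces are extended to matrices
without normalization, and $d_\tau(a) = \lim_n \tau(a^{1/n})$. We identify
$D$ with $D \otimes 1$ in tensor products. For $s > 0$, put
$g_s(t) = (t - s)_+ / t$ and $g_s(0) = 0$.

Up to Proposition~\ref{Sandwich}, $A$ is a simple unital pure C*-algebra
with $\T(A) \neq \varnothing$ on which every normalized $2$-quasitrace is a
trace, and $B$ is a unital exact C*-algebra. For $a \in A_+$, define
$\widehat{a}(\tau) = \tau(a)$ for $\tau \in \T(A)$. If $a \neq 0$, then
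$\widehat{a}$ belongs to the set $\Aff_{++}$ of strictly positive continuous
affine functions on $\T(A)$.
\end{ntn}

\subsection{The Cuntz semigroup}
We write $a \precsim b$ for Cuntz subequivalence, $[a]$ for the class of $a$
in $\Cu(D)$, and $\ll$ for compact containment.

\begin{dfn}
A C*-algebra $D$ is \emph{pure} if the following hold in $\Cu(D)$ for all
$k \in \N$:
\begin{enumerate}
\item If $(k + 1) u \leq k v$, then $u \leq v$.
\item If $u' \ll u$, then there is $w$ with $k w \leq u$ and
$u' \leq (k + 1) w$.
\end{enumerate}
\end{dfn}

The following facts are standard; see \cite{Ror92} and
\cite[Section~2]{KR02}.

\begin{lem}\label{Basic}
Let $a, b$ be positive elements of a C*-algebra, and let $\ep > 0$.
\begin{enumerate}
\item If $a \leq b + \ep$, then $(a - \ep)_+ \precsim b$.
\item If $\| a - b \| < \ep$, then $(a - \ep)_+ = d^* b d$ for a contraction
$d$, and $(a - \ld - \ep)_+ \precsim (b - \ld)_+$ for $\ld \geq 0$.
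\item If $a \precsim b$, then $(a - \ep)_+ = z^* z$ for some $z$ with
$z z^* \in \her(b)$.
\end{enumerate}
\end{lem}

Pureness of $A$ is used only through the known description of the soft part
of $\Cu(A)$; see \cite[Section~6]{ERS11} and \cite[Chapter~7]{APT18}.

\begin{thm}\label{Soft}
There is an additive map $f \mapsto \sft{f}$ from $\Aff_{++}$ to $\Cu(A)$
with $d_\tau(\sft{f}) = f(\tau)$, such that for $h \in \Cu(A)$:
\begin{enumerate}
\item If $f(\tau) \leq d_\tau(h)$ for all $\tau \in \T(A)$, then
$\sft{f} \leq h$.
\item If $d_\tau(h) < f(\tau)$ for all $\tau \in \T(A)$, then
$h \leq \sft{f}$.
\end{enumerate}
\end{thm}

The formula $[a] \otimes [b] = [a \otimes b]$ defines a map
$\Cu(A) \times \Cu(B) \to \Cu(A \otimes B)$. In each variable it preserves
addition, order, and suprema of increasing sequences
\cite[Section~6.4]{APT18}.

\begin{lem}\label{TensorComp}
Let $0 < \rho < \rho'$, and let $u, v \in \Cu(B)$ satisfy
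$d_\sigma(u) \leq \rho\, d_\sigma(v)$ for all $\sigma \in \ET(B)$. Then
$\sft{f} \otimes u \leq \sft{\rho' f} \otimes v$ for all $f \in \Aff_{++}$.
\end{lem}

\begin{proof}
Since $B$ is exact, every functional on $\Cu(B)$ has the form $d_\sigma$
\cite{Haa14}, \cite[Section~4]{ERS11}. By \cite[Proposition~2.2.6]{Rob13},
if $s \leq t$ holds on all functionals and $s' \ll s$, then
$k s' \leq l t$ for some $k, l \in \N$ with $l / k$ as close to $1$ as
desired. Apply this to suitable multiples of $u$ and $v$. For each
$u' \ll u$, we get $k, l \in \N$ with $k u' \leq l v$ and $l / k < \rho'$.
Then
\[
\sft{f} \otimes u' = \sft{f / k} \otimes k u'
\leq \sft{f / k} \otimes l v \leq \sft{\rho' f} \otimes v .
\]
Take the supremum over $u'$.
\end{proof}

\subsection{Slices}
For $x \in A \otimes B$ and $\tau \in \T(A)$, set
$x_\tau = (\tau \otimes \id)(x) \in B$. The map $\tau \mapsto x_\tau$ is
norm continuous. For $\sigma \in \ET(B)$ and $x \geq 0$, set
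$(\tau \otimes \sigma)(x) = \sigma(x_\tau)$. This is a lower semicontinuous
trace. Indeed, any $x \in A \otimes B$ lies in $A_0 \otimes B$ for a
separable $A_0 \subset A$. Choose an orthonormal basis $(u_j)$ of
$L^2(A_0, \tau)$ in $(A_0)_{\sa}$, and put $x_j = (u_j x)_\tau$. Then
$(x^* x)_\tau = \sum_j x_j^* x_j$ and $(x x^*)_\tau = \sum_j x_j x_j^*$.

The next lemma says that a positive element is supported on each of its
slices, in a uniform way.

\begin{lem}\label{Slice}
Let $x \in (A \otimes B)_+$ be a contraction, let $D \supset A$ be a
C*-algebra with the same unit, and let $\ep > 0$. Then for all sufficiently
small $s > 0$,
\[
\Big\| x^{1/2} \Big( \sum_{l = 1}^m c_l \otimes
 \big( 1 - g_s(x_{\tau_l}) \big) \Big) x^{1/2} \Big\| < \ep
\]
whenever $m \in \N$, $\tau_1, \ldots, \tau_m \in \T(A)$, and
$c_1, \ldots, c_m \in D_+$ satisfy $\sum_l c_l \leq 2$.
\end{lem}

\begin{proof}
Fix $\tau \in \T(A)$, and let $p \in B^{**}$ be the complement of the
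support projection of $x_\tau$. Exact C*-algebras have property $C''$: the
natural map $A \odot B^{**} \to (A \otimes B)^{**}$ is continuous for the
minimal norm \cite[Chapter~9]{BO08}. The slice of
$(1 \otimes p) x (1 \otimes p) \in A \otimes B^{**}$ is $p x_\tau p = 0$,
and $\tau \otimes \id$ is faithful because $\tau$ is. Hence
$x (1 \otimes p) = 0$ in $(A \otimes B)^{**}$. By Dini's theorem on the
state space,
\begin{equation}\label{EqSlice}
\lim_{s \to 0}
\big\| x^{1/2} \big( 1 \otimes (1 - g_s(x_\tau)) \big) x^{1/2} \big\| = 0 .
\end{equation}
So $x \in A \otimes \her(x_\tau)$. It follows that $\her(x_\tau)$ does not
depend on $\tau$.

Let $\eta > 0$. Choose a positive contraction $w$ in this hereditary
subalgebra with $\| (1 \otimes (1 - w)) x^{1/2} \| \leq \eta$. By Dini's
theorem on $\T(A)$, for small $s$ we have
$\| w (1 - g_s(x_\tau)) w \| \leq \eta^2$ for all $\tau$. If $Z$ is the sum
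in the statement, then $0 \leq Z \leq 2$ and
$(1 \otimes w) Z (1 \otimes w) \leq 2 \eta^2$. Therefore
$\| Z^{1/2} x^{1/2} \| \leq 2 \sqrt{2}\, \eta$.
\end{proof}

\subsection{The tracial ultrapower}
Fix a free ultrafilter $\omega$ on $\N$, and set
\[
J = \Big\{ (a_n) \in \ell^\infty(A) \colon
 \lim_{n \to \omega} \sup_{\tau \in \T(A)} \tau(a_n^* a_n) = 0 \Big\}
\andeqn M = \ell^\infty(A) / J .
\]
We regard $A$ as a subalgebra of $M$. Each sequence in $\T(A)$ defines an
element of $\T(M)$. Replacing $A$ by $M_R(A)$ replaces $M$ by $M_R(M)$.

\begin{lem}\label{OrderZero}
Let $a \in A_+$ be a contraction, let $r \in \N$, and let $\eta > 0$. There
is a completely positive contractive order zero map
$\psi \colon M_r \to \her(a)$ such that $d_\tau(\psi(1)) \leq \tau(a)$ and
$\tau(\psi(1)^2) \geq \tau(a) - \eta$ for all $\tau \in \T(A)$.
\end{lem}

\begin{proof}
Assume $a \neq 0$, and choose $c$ with $[c] = \sft{\widehat{a} / r}$. By
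Dini's theorem, there is $s > 0$ with
$r \tau(g_s(c)^2) \geq \tau(a) - \eta$ for all $\tau$. Since
$r [c] \leq [a]$, Lemma~\ref{Basic}(3) gives a trace preserving embedding of
$\her((c - s)_+ \otimes 1_r)$ in $\her(a)$. Compose it with
$y \mapsto g_s(c) \otimes y$.
\end{proof}

\begin{dfn}
A unital C*-algebra $D$ is \emph{admissible} if it has real rank zero,
$\T(D) \neq \varnothing$, and every nonzero corner $q D q$ contains a unital
copy of $M_r$ for each $r \in \N$.
\end{dfn}

The real rank assertion below is essentially due to Fu and Lin
\cite{FL, Lin25}. We include a proof for completeness.

\begin{prp}\label{Admissible}
If $e \in M_R(M)$ is a full projection, then $e M_R(M) e$ is admissible.
\end{prp}

\begin{proof}
Real rank zero passes to matrix algebras and corners \cite{BP91}, so it is
enough to treat $M$. Let $q \in M$ be a projection. By functional calculus,
$q$ has lifts $(h_n)$ and $(h_n')$ consisting of positive contractions with
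$h_n' h_n = h_n$. Apply Lemma~\ref{OrderZero} to $h_n$ with $\eta = 1 / n$.
We get an order zero map $\psi \colon M_r \to q M q$ with $\psi(1)^2 = q$.
It is a unital homomorphism.

For $z \in A_{\sa}$ and $w > 0$, let $m(z, w)$ be the supremum over
$\tau \in \T(A)$ of the mass which the spectral measure of $z$ gives to
$(-w, w)$. We claim that for $\eta > 0$ there is $z' \in A_{\sa}$ with
\begin{equation}\label{EqShrink}
\| z' - z \| \leq w \andeqn
m(z', w / 8) \leq \tfrac{3}{4} m(z, w) + 2 \eta .
\end{equation}
Let $f \colon \mathbb{R} \to [0, 1]$ be continuous, equal to $1$ on
$[-w/8, w/8]$, and zero outside $(-w/4, w/4)$. Apply Lemma~\ref{OrderZero}
to $f(z)$ with $r = 2$. Put $b = \psi(e_{1,1})$ and $z' = z + w b$.

Fix $\tau$, put $\varphi = \tau(f(z))$, and work in $\pi_\tau(A)''$. We have
$d_\tau(b) \leq \varphi / 2$ and
$\tau(1_{(1/2, 1]}(b)) \geq \varphi / 2 - 2 \eta$. Let
$p = 1_{(-w/4, w/4)}(z)$ and $p' = 1_{(-w/8, w/8)}(z')$. Since $b = p b p$,
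we have $p' \leq p$. Since $p z' p \geq w b - (w/4) p$, we have
$p' \wedge 1_{(1/2, 1]}(b) = 0$. Hence
$\tau(p') \leq m(z, w) - \varphi / 2 + 2 \eta$. Also, no nonzero vector lies
in the range of $p'$, the kernel of $b$, and the kernel of
$1_{(-w/8, w/8)}(z)$. Hence $\tau(p') \leq 3 \varphi / 2$. Adding these two
bounds with weights $3/4$ and $1/4$ proves (\ref{EqShrink}).

Now let $z \in M_{\sa}$ have a selfadjoint lift $(z_n)$, and let $w > 0$.
Iterating (\ref{EqShrink}), we find $z_n' \in A_{\sa}$ and
$w_n \in (0, w]$ with $\| z_n' - z_n \| \leq 2 w$ and
$m(z_n', w_n) < 1 / n$. Let $z' \in M$ be the class of $(z_n')$. Put
$f_n(t) = \min(1, t_+ / w_n)$. The class $q$ of $(f_n(z_n'))$ is a
projection commuting with $z'$, with $q z' \geq 0$ and $(1 - q) z' \leq 0$.
So $z' + w (2 q - 1)$ is invertible, and it is within $3 w$ of $z$.
\end{proof}

\section{Restricted invertibility in $D \otimes B$}\label{SecRI}

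In this section, $D$ is an admissible C*-algebra, and $e_1, \ldots, e_m$ are
full projections in $D$ with sum $1$. Thus
$\mu = \min_{k, \tau} \tau(e_k) > 0$. For $\tau \in \T(D)$, and $Y$ in
$D \otimes B$ or $D \otimes M_K$, put
\[
\Gamma_k^\tau(Y) = (\tau \otimes \id)(e_k Y e_k) .
\]
Our goal is to turn lower bounds on these averages into a lower bound for
the compression of $Y$ by a large projection in $D$.

The algebra $D$ is the fixed point algebra of the action of
$(\mathbb{Z} / K \mathbb{Z})^2$ on $D \otimes M_K$ by the clock and shift
unitaries. Summing a positive element $Y = (Y_{a, b})$ over this group gives
\begin{equation}\label{EqAverage}
Y \leq Y^\natural, \qquad \mbox{where} \qquad
Y^\natural = K \sum_a Y_{a, a} \in D .
\end{equation}

We begin with two consequences of real rank zero.

\begin{lem}\label{Cut}
Let $C$ have real rank zero, let $q \in C$ be a projection, let
$d \in C_+$, and let $\ld > 0$. There is a projection $q' \leq q$ with
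$\| q' d q' \| \leq 3 \ld$ such that, for every bounded trace $\tau$,
\[
\tau(q - q') \leq \ld^{-1} \tau(q d q) \andeqn \tau(q - q') \leq d_\tau(d) .
\]
\end{lem}

\begin{proof}
Choose $d' \in (q C q)_{\sa}$ with finite spectrum and
$\| d' - q d q \| < \ld$. Let $q'$ be its spectral projection in $q C q$ for
$(-\infty, 2 \ld]$. Then $q' d q' \leq 3 \ld q'$ and
$(q - q') d (q - q') \geq \ld (q - q')$.
\end{proof}

\begin{lem}\label{Fraction}
Let $q \in D$ be a projection, let $F \subset D$ be finite, let
$t \in [0, 1]$ be rational, and let $\eta > 0$. There is a projection
$p \leq q$ such that $\tau(p) = t \tau(q)$ and
$| \tau(p z) - t \tau(q z) | < \eta$ for all $\tau \in \T(D)$ and
$z \in F$.
\end{lem}

\begin{proof}
We may assume $F \subset D_{\sa}$. For the first element $z$ of $F$,
approximate $q z q$ by an element with finite spectrum. Compress the next
element by each of the resulting spectral projections, and repeat. This
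gives a partition $q = \sum_j q_j$ such that, for $z \in F$, each
$q_j z q_j$ is within $\eta / 3$ of a scalar multiple of $q_j$. Using matrix
units in $q_j D q_j$, choose $p_j \leq q_j$ with
$\tau(p_j) = t \tau(q_j)$ for all $\tau$. Take $p = \sum_j p_j$.
\end{proof}

The next lemma is a form of Popa's local quantization principle
\cite{Pop94}. The norm $\| \cdot \|_2$ comes from the normalized trace.

\begin{lem}\label{Paving}
Let $\cN$ be a type $\mathrm{II}_1$ von Neumann algebra with a faithful
normal tracial state and center-valued trace $E$. Let
$Y \in (\cN \otimes M_K)_{\sa}$ and $L \in \N$. Then there are projections
$p_1, \ldots, p_L \in \cN$ with sum $1$ such that
\[
\Big\| \sum_i p_i Y p_i - (E \otimes \id)(Y) \Big\|_2
\leq 2 \| Y \| L^{-1/2} .
\]
\end{lem}

\begin{proof}
For a unital subalgebra $F \cong M_r$ of $\cN$, let $E_F$ be the expectation
onto $F' \cap \cN$ given by averaging over the unitary group of $F$.

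Let $z \in \cN_{\sa}$ have finite spectrum, with spectral projections
$q_1, \ldots, q_R$, and let $r \in \N$. After cutting the center into
finitely many pieces, we have $n_j / r \leq E(q_j) \leq (n_j + 1) / r$ for
integers $n_j \geq 0$. So we can choose $F \cong M_r$ in such a way that all
but at most $R$ of its diagonal matrix units lie under one of the $q_j$.
Then $E_F(z)$ is within $R \| z \| / r$ of a central element, hence within
$2 R \| z \| / r$ of $E(z)$. The algebra $F' \cap \cN$ has type
$\mathrm{II}_1$ and the same center, so we can repeat this for finitely many
elements. We obtain $F \cong M_r$, with $r > 1$ a multiple of $L$, such that
$Y_1 = (E_F \otimes \id)(Y)$ is within $\| Y \| L^{-1/2}$ of
$(E \otimes \id)(Y)$.

Fix a partition of $1$ into $L$ projections of rank $r / L$ in $F$. For a
unitary $U \in F$, let $\Phi_U$ be the pinching by the conjugate of this
partition by $U$. It is an orthogonal projection for $\| \cdot \|_2$, and it
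fixes $Y_1$. By Schur's lemma, the Haar average of $\Phi_U$ acts on the
traceless matrices in $F$ as the scalar
$(r^2 / L - 1) / (r^2 - 1) \leq 1 / L$. So the average of
$\| \Phi_U(Y - Y_1) \|_2^2$ is at most $\| Y \|^2 / L$. Choose $U$ which
does at least as well as the average.
\end{proof}

For a row $s = (p_1, \ldots, p_R)$ of projections in $D$, put
$E_s = \diag(p_1, \ldots, p_R)$. We call $s$ \emph{adapted} if each $p_r$
lies under some $e_k$. The $p_r$ need not be orthogonal. The following lemma
replaces the choice of one vector in \cite{SS12}. It is essential that
$\dt_0$ does not depend on $X$, even though $\| X \|$ is not controlled.

\begin{lem}\label{Sample}
Let $K \in \N$, let $\psi, \Lambda > 0$, and let $\ep \in (0, 1)$. There is
$\dt_0 > 0$ with the following property. Let
$X \in (D \otimes M_K)_{\sa}$ satisfy $X \leq \Lambda$ and
$\Gamma_k^\tau(X) \geq (\psi + 1) \tau(e_k)$ for all $k$ and $\tau$. Let
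$\dt \in (0, \dt_0]$ be rational, and let $\eta > 0$. Then there is an
adapted row $s$ such that, for all $k$ and $\tau$:
\begin{enumerate}
\item\label{S1} $s^* X s \geq \psi E_s$.
\item\label{S2} $\tau(e_k s s^*) \geq (1 - \ep) \dt \tau(e_k)$.
\item\label{S3}
$\Gamma_k^\tau(X s s^* X) \leq \dt\, \Gamma_k^\tau(X^2) + \eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\ep_1 = \min(\ep / 4, 1 / (4 \Lambda))$ and
$C = 3 K^2 \Lambda / \ep_1$. Choose $L \in \N$ with
$36 K^2 C L^{-1/2} < \ep / 4$, and set $\dt_0 = \ep \mu / (2 L K^2)$. Let
$X$, $\dt$, and $\eta$ be given. Call a projection $q \in D$ \emph{good} if
$q X q \geq (\psi + \frac{1}{2}) q$.

First, fix $k$, and write $e = e_k$. Let $X_-$ be the negative part of
$e X e$. Then $(\tau \otimes \id)(X_-) \leq \Lambda \tau(e)$, so
$\tau(X_-^\natural) \leq K^2 \Lambda \tau(e)$. Lemma~\ref{Cut} and
(\ref{EqAverage}) give a projection $f \leq e$ with $f X_- f \leq C$ and
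$\tau(e - f) \leq \ep_1 \tau(e)$ for all $\tau$. Put $Y = f X f$. Then
$\| Y \| \leq C$, and for all $\tau \in \T(D)$,
\begin{equation}\label{EqY}
(\tau \otimes \id)(Y)
= \Gamma_k^\tau(X) - (\tau \otimes \id) \big( (e - f) X (e - f) \big)
\geq \big( \psi + \tfrac{3}{4} \big) \tau(f) .
\end{equation}

Second, fix $\tau \in \T(D)$. We claim that there are $L$ orthogonal good
projections under $e$ whose sum has trace greater than
$(1 - \ep / 2) \tau(e)$. The algebra $\cN = \pi_\tau(f D f)''$ has type
$\mathrm{II}_1$, since it contains a unital copy of every $M_r$. Apply
(\ref{EqY}) to the traces obtained by cutting $\tau$ with central
projections. This gives
$(E \otimes \id)(\pi_\tau(Y)) \geq \psi + \frac{3}{4}$. Take projections as
in Lemma~\ref{Paving}. By Kaplansky's density theorem and real rank zero,
they can be approximated in $\| \cdot \|_2$ by projections
$p_1, \ldots, p_L \in D$ with sum $f$. So we can arrange that
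\[
Z = \Big( \big( \psi + \tfrac{3}{4} \big) f - \sum_i p_i Y p_i \Big)_+
\]
satisfies $\| Z \|_2 \leq 3 C L^{-1/2}$. Then
$\tau(Z^\natural) \leq 3 K^2 C L^{-1/2} \tau(f)$. Apply Lemma~\ref{Cut} to
$p_i$ and $Z^\natural$ with $\ld = 1 / 12$. The resulting projections
$q_i \leq p_i$ are good, and
$\sum_i \tau(p_i - q_i) \leq 12 \tau(Z^\natural) < \ep \tau(e) / 4$. This
proves the claim.

Third, apply the minimax theorem on the compact convex set $\T(D)$. Some
rational convex combination of families as in the claim satisfies the strict
inequality of the claim for all $\tau$ at once. Do this for each $k$. We get
good projections $q_1, \ldots, q_R$, rational numbers $t_r \in (0, 1]$, and
a partition of $\{ 1, \ldots, R \}$ into sets $I_k$, such that
$q_r \leq e_k$ for $r \in I_k$, and
\[
\sum_{r \in I_k} t_r q_r \leq e_k, \qquad
\sum_{r \in I_k} t_r = L, \qquad
\sum_{r \in I_k} t_r \tau(q_r) \geq (1 - \ep / 2) \tau(e_k) .
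\]

Finally, we choose projections $p_r \leq q_r' \leq q_r$ by induction on $r$,
with $\tau(p_r) = \dt t_r \tau(q_r')$ for all $\tau$. Given $p_i$ for
$i < r$, put $d = \sum_{i < r} \sum_{a, b} X_{a, b} p_i X_{a, b}^*$. Then
$d_\tau(d) \leq K^2 \dt$. Lemma~\ref{Cut}, with very small $\ld$, gives
$q_r' \leq q_r$ such that
\[
\tau(q_r - q_r') \leq K^2 \dt \andeqn
\| q_r' X p_i \| \leq 1 / (2 R) \quad \mbox{for $i < r$} .
\]
Apply Lemma~\ref{Fraction} to $q_r'$, the number $\dt t_r$, and the elements
$X_{b, c} e_k X_{a, b}$. We get $p_r \leq q_r'$ with
$\Gamma_k^\tau(X p_r X) \leq \dt t_r \Gamma_k^\tau(X q_r' X) + \eta / R$ for
all $k$ and $\tau$.

Let $s = (p_1, \ldots, p_R)$. The diagonal part of $s^* X s$ is at least
$(\psi + \frac{1}{2}) E_s$, and the off-diagonal part has norm at most
$\frac{1}{2}$. This gives (\ref{S1}). Next,
$\tau(e_k s s^*) \geq \dt \big( (1 - \ep / 2) \tau(e_k) - L K^2 \dt \big)$,
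which gives (\ref{S2}). Part (\ref{S3}) follows from
$\sum_r t_r q_r' \leq 1$.
\end{proof}

We now come to the main result of this section.

\begin{thm}\label{RI}
Let $0 < \gamma' < \gamma \leq 1$. There is $c > 0$, depending only on
$\gamma$ and $\gamma'$, with the following property. Let $N \in D \otimes B$
satisfy $0 \leq N \leq 1$ and $\Gamma_k^\tau(N) \geq \gamma \tau(e_k)$ for
all $k$ and all $\tau \in \T(D)$. Then there are projections $P_k \leq e_k$
in $D$ such that, with $P = \sum_k P_k$,
\[
\tau(P_k) \geq \gamma' \tau(e_k) \quad \mbox{for all $k$ and $\tau$},
\andeqn P N P \geq c P .
\]
\end{thm}

\begin{proof}
We first treat $B = M_K$, with a constant independent of $K$. Decreasing
$\gamma$, assume that it is rational. Choose rational $\ep \in (0, 1)$ and
$\psi > 1$ such that, with $\ld_0 = \gamma / (\psi + 2)$, we have
$(1 - \ep)^4 (\psi - 1) \ld_0 \geq \gamma'$. Obtain $\dt_0$ from
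Lemma~\ref{Sample} with $\Lambda = 1 / (\ep \ld_0)$. For $n \in \N$, set
\[
\Delta = (1 - \ep) \ld_0 / n, \qquad
\dt = (1 - \ep) (\psi - 1) \Delta, \qquad
\ld_j = \ld_0 - j \Delta \quad (0 \leq j \leq n) .
\]
Fix $n$ so large that $\dt \leq \dt_0$ and $\Delta \leq \ep^2 \ld_0$. Then
$\ld_n = \ep \ld_0$ and $\ld_{j + 1} / \ld_j \geq 1 - \ep$.

Put $T = N^{1/2}$. Let $S$ be an adapted row, and let $\ld > 0$. Say that
$(S, \ld)$ is \emph{feasible} if $S^* N S - \ld E_S$ is positive and
invertible in the corner given by $E_S$. Then $Q = T S S^* T$ has spectrum
in $\{ 0 \} \cup (\ld, \infty)$, and we define
\begin{equation}\label{EqX}
X(S, \ld) = T (\ld - Q)^{-1} T
= \ld^{-1} \big( N - N S (S^* N S - \ld E_S)^{-1} S^* N \big)
\leq \ld^{-1} .
\end{equation}

We record two computations. First, let $0 < \ld' < \ld$. Then $(S, \ld')$ is
feasible. On the spectrum of $Q$ we have
$(\ld - t)^{-1} (\ld' - t)^{-1} \geq (\ld' / \ld) (\ld' - t)^{-2}$. Using
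the resolvent identity and $T^2 \leq 1$, we get
\begin{equation}\label{EqGain}
X(S, \ld') \geq X(S, \ld) + (\ld - \ld') (\ld' / \ld)\, X(S, \ld')^2 .
\end{equation}
Second, write $X = X(S, \ld)$, let $s$ be an adapted row with
$s^* X s \geq \psi E_s$, and let $S'$ be the concatenation of $S$ and $s$.
By (\ref{EqX}), the Schur complement of the first diagonal block in
$S'^* N S' - \ld E_{S'}$ is $\ld (s^* X s - E_s)$. So $(S', \ld)$ is
feasible. The Woodbury identity gives
\begin{equation}\label{EqLoss}
X(S', \ld) = X - X s (s^* X s - E_s)^{-1} s^* X
\geq X - (\psi - 1)^{-1} X s s^* X .
\end{equation}

We now construct adapted rows $S_0, \ldots, S_n$ such that $(S_j, \ld_j)$ is
feasible and, for all $k$ and $\tau$,
\[
\Gamma_k^\tau(X(S_j, \ld_j)) \geq (\psi + 2 - j / n) \tau(e_k)
\andeqn
\tau(e_k S_j S_j^*) \geq j (1 - \ep) \dt \tau(e_k) .
\]
Let $S_0$ be the empty row, so that $X(S_0, \ld_0) = N / \ld_0$. Given $S_j$
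with $j < n$, put $X = X(S_j, \ld_{j + 1})$. By (\ref{EqGain}),
\[
\Gamma_k^\tau(X) \geq (\psi + 2 - j / n) \tau(e_k)
 + (\psi - 1)^{-1} \dt\, \Gamma_k^\tau(X^2) .
\]
So Lemma~\ref{Sample} applies to $X$. Use it with
$\eta = (\psi - 1) \mu / n$, and append the resulting row to $S_j$. By
(\ref{EqLoss}) and Lemma~\ref{Sample}(\ref{S3}), the terms involving $X^2$
cancel, and $S_{j + 1}$ has the required properties.

Let $R_k$ be the part of the row $S_n$ which lies under $e_k$. Then
\[
\tau(R_k^* R_k) = \tau(E_{R_k})
\geq (1 - \ep)^3 (\psi - 1) \ld_0 \tau(e_k) .
\]
By Lemma~\ref{Cut}, there is a projection $E_k \leq E_{R_k}$ with
$\| R_k E_k \|^2 \leq 3 / \ep$ and
$\tau(E_k) \geq (1 - \ep) \tau(E_{R_k}) \geq \gamma' \tau(e_k)$. Put
$V = (R_1 E_1, \ldots, R_m E_m)$ and $E = \diag(E_1, \ldots, E_m)$. Then
$V^* V$ is block diagonal, and
\[
\ld_n E \leq V^* N V \leq V^* V \leq (3 / \ep) E .
\]
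So $v = V (V^* V)^{-1/2}$ is a partial isometry over $D$ with
$v^* N v \geq (\ep \ld_n / 3) E$. Its range projection is
$P = \sum_k P_k$, where $P_k \leq e_k$ is equivalent to $E_k$. This proves
the theorem for $M_K$, with the constant $c_0 = \ep^2 \ld_0 / 3$.

Now let $B \subset B(H)$ be unital and exact, so that the inclusion is
nuclear \cite[Chapter~2]{BO08}. Approximating $N$ by an algebraic tensor, we
find $K$ and unital completely positive maps $\theta \colon B \to M_K$ and
$\theta' \colon M_K \to B(H)$ with
$\| (\id \otimes \theta' \theta)(N) - N \| < c_0 / 2$. The element
$(\id \otimes \theta)(N)$ satisfies the hypotheses, so there is $P$ as
above with $P (\id \otimes \theta)(N) P \geq c_0 P$. Applying
$\id \otimes \theta'$ gives $P N P \geq (c_0 / 2) P$.
\end{proof}

\section{The Cuntz semigroup of the tensor product}\label{SecMain}

Theorem~\ref{RI} will give comparisons in $M \otimes B$. To bring them back
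to $A \otimes B$, we first show that the remainder can be taken in $A$.

\begin{lem}\label{Remainder}
Let $Y \in (\ell^\infty(A) \otimes B)_{\sa}$ have positive image in
$M \otimes B$, and let $\ep > 0$. Then there is a positive element
$d = (d_n) \in J$ such that
\[
Y + d \otimes 1 \geq -\ep \andeqn
\lim_{n \to \omega} \sup_{\tau \in \T(A)} d_\tau(d_n) = 0 .
\]
\end{lem}

\begin{proof}
Since $B$ is exact, $Y_- \in J \otimes B$. Choose a positive contraction
$h \in J$ with $\| Y_- - h Y_- h \| < \ep / 2$. Then
$Y_- \leq \| Y \| h^2 + \ep / 2$. Take $d = (\| Y \| h^2 - \ep / 2)_+$.
\end{proof}

In the next proposition, soft elements of $\Cu(A)$ absorb the remainder.

\begin{prp}\label{Descent}
Let $P_1, \ldots, P_m$ be projections in matrix algebras over $M$, let
$b_1, \ldots, b_m \in B_+$, and let $c_1, \ldots, c_m \in A_+$ be nonzero.
Let $x \in (A \otimes B)_+$ be a contraction, let $\ep \in (0, 1)$, and let
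$t > 0$.
\begin{enumerate}
\item\label{D1} Suppose that $x \precsim \bigoplus_k P_k \otimes b_k$ over
$M \otimes B$, and that $\tau(P_k) \leq \tau(c_k)$ for all $k$ and all
$\tau \in \T(M)$. Then, in $\Cu(A \otimes B)$,
\[
[x] \leq \sum_k \sft{(1 + \ep) \widehat{c}_k} \otimes [b_k] .
\]
\item\label{D2} Suppose that $\bigoplus_k P_k \otimes b_k \precsim x$ over
$M \otimes B$, and that $\tau(P_k) \geq \tau(c_k)$ for all $k$ and all
$\tau \in \T(M)$. Then, in $\Cu(A \otimes B)$,
\[
\sum_k \sft{(1 - \ep) \widehat{c}_k} \otimes [(b_k - t)_+] \leq [x] .
\]
\end{enumerate}
\end{prp}

\begin{proof}
Lift $P_k$ to a positive contraction, and apply a continuous function which
is $0$ on $[0, \frac{1}{3}]$ and $1$ on $[\frac{2}{3}, 1]$. We get a lift
$(h_{k, n})_n$ for which both $d_\tau(h_{k, n})$ and
$d_\tau((h_{k, n} - \frac{1}{2})_+)$ lie between the traces of two other
lifts of $P_k$. So both differ from $\tau(h_{k, n})$ by an amount which
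tends to zero along $\omega$, uniformly in $\tau \in \T(A)$.

We prove (\ref{D1}). Let $\eta > 0$, and fix $\tau_0 \in \T(A)$. By
(\ref{EqSlice}), there is $w = g_s(x_{\tau_0})$ with
$\| (1 \otimes w) x (1 \otimes w) - x \| < \eta$. Let $I \subset B$ be the
closed ideal generated by the $b_k$. Then $x$ vanishes in $M \otimes (B/I)$,
so $x_{\tau_0} \in I$. Hence $[w] \leq R \sum_k [b_k]$ for some $R \in \N$.

Choose a column $z$ over $M \otimes B$ with
$x \leq z^* (\bigoplus_k P_k \otimes b_k) z + \eta$, and lift it to
$\ell^\infty(A) \otimes B$. Lemma~\ref{Remainder} gives $(d_n)$ such that,
for every $n$,
\[
x \leq z_n^* \Big( \bigoplus_k h_{k, n} \otimes b_k \Big) z_n
 + d_n \otimes 1 + 2 \eta .
\]
Compressing by $1 \otimes w$ and using Lemma~\ref{Basic}(1), we get
\[
[(x - 3 \eta)_+] \leq \sum_k [h_{k, n}] \otimes [b_k] + [d_n] \otimes [w]
\leq \sum_k \big( [h_{k, n}] + R [d_n] \big) \otimes [b_k] .
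\]
For a suitable $n$, we have
$d_\tau(h_{k, n}) + R\, d_\tau(d_n) < (1 + \ep) \tau(c_k)$ for all $k$ and
$\tau$. Apply Theorem~\ref{Soft}(2), and let $\eta \to 0$.

We prove (\ref{D2}). Put $u_k = (b_k - t)_+$ and $b_k' = \min(1, b_k / t)$.
Then $b_k' u_k = u_k$ and $[b_k'] = [b_k]$. Choose a row $z$ over
$M \otimes B$ with
$z^* x z \geq \bigoplus_k P_k \otimes b_k' - \frac{1}{4}$, and lift it.
Apply Lemma~\ref{Remainder} to a matrix algebra over $A$, and dominate the
remainder by $m$ times its block diagonal. This gives positive elements
$d_{k, n}$, whose ranks tend to zero uniformly along $\omega$, such that
\[
z_n^* x z_n \geq \bigoplus_k
\big( h_{k, n} \otimes b_k' - d_{k, n} \otimes 1 - \tfrac{1}{2} \big) .
\]
Put $h_{k, n}' = (h_{k, n} - d_{k, n} - \frac{1}{2})_+$. The compression of
the right hand side by $\bigoplus_k h_{k, n}' \otimes u_k$ is
$\bigoplus_k (h_{k, n}')^3 \otimes u_k^2$. Therefore
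$\sum_k [h_{k, n}'] \otimes [u_k] \leq [x]$. Since
$h_{k, n} \leq h_{k, n}' + d_{k, n} + \frac{1}{2}$, for a suitable $n$ we
have
\[
d_\tau(h_{k, n}') \geq d_\tau \big( (h_{k, n} - \tfrac{1}{2})_+ \big)
 - d_\tau(d_{k, n}) \geq (1 - \ep) \tau(c_k)
\]
for all $k$ and $\tau$. Apply Theorem~\ref{Soft}(1).
\end{proof}

The following lemma is a substitute for a partition of unity on $\T(A)$.
The elements $a_l$ are not claimed to be approximately central.

\begin{lem}\label{Labels}
Let $F \subset A \otimes B$ be finite, and let $\kappa > 0$. There are
$\tau_1, \ldots, \tau_m \in \T(A)$ and nonzero $a_1, \ldots, a_m \in A_+$
such that $1 \leq \sum_l a_l \leq 1 + \kappa$ and
\[
\| (a_l x)_\tau - \tau(a_l) x_{\tau_l} \| \leq \kappa \tau(a_l)
\]
for all $l$, all $x \in F$, and all $\tau \in \T(A)$.
\end{lem}

\begin{proof}
The functional $\tau(a_l \,\cdot\,) / \tau(a_l)$ is a state, so its slice
map is contractive. Approximating by algebraic tensors and decreasing
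$\kappa$, we may therefore assume $F \subset A_{\sa}$. Choose
$\tau_1, \ldots, \tau_m$ so that every tracial state is within $\kappa / 2$
of some $\tau_l$ on $F$.

We claim that for every $\eta > 0$ there are $a_l' \in A_+$ with sum $1$
such that
\begin{equation}\label{EqLabel}
\pm \tau \big( a_l' (z - \tau_l(z)) \big)
 - \tfrac{\kappa}{2} \tau(a_l') < \eta
\end{equation}
for all $l$, $z \in F$, $\tau \in \T(A)$, and both signs. Suppose not. By
the minimax theorem, there are bounded positive traces $\rho_{l, z, \pm}$
such that
\[
\sum_{l, z, \pm} \rho_{l, z, \pm}
 \big( \pm a_l' (z - \tau_l(z)) - \tfrac{\kappa}{2} a_l' \big) \geq \eta
\]
for all positive $a_l' \in A$ with sum $1$. Let $\rho$ be the sum of these
traces, and let $E$ be the center-valued trace of $\pi_\rho(A)''$. By
Kaplansky's density theorem, the inequality persists for positive
$a_l' \in \pi_\rho(A)''$ with sum $1$. A character of the center, composed
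with $E \circ \pi_\rho$, is a tracial state on $A$. So there are central
projections $p_l$ with sum $1$ such that
$\| p_l (E(\pi_\rho(z)) - \tau_l(z)) \| \leq \kappa / 2$ for $z \in F$.
Taking $a_l' = p_l$ makes every summand nonpositive, a contradiction.

Since $A$ is simple, unital, and infinite dimensional, each $\tau_l$ is a
weak* limit of pure states, and so can be excised \cite{AAP86}. That is,
there is $h_l \in A_+$ of norm one with
$\| h_l (z - \tau_l(z)) h_l \| \leq \kappa / 16$ for $z \in F$. Put
$w_l = (h_l - \frac{1}{2})_+ \neq 0$. Then
$| \tau(w_l (z - \tau_l(z))) | \leq \frac{\kappa}{4} \tau(w_l)$ for all
$\tau$. Use (\ref{EqLabel}) with
$\eta = \frac{\kappa^2}{2 m} \min_{l, \tau} \tau(w_l) > 0$, and set
$a_l = a_l' + (\kappa / m) w_l$.
\end{proof}

We can now place a sum of elementary tensors between two given elements.

\begin{prp}\label{Sandwich}
Let $x', x, y \in (A \otimes B)_+$ be contractions with $x x' = x'$. Let
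$t > 0$ and $0 < \rho < \rho'$. Suppose that
\[
(\tau \otimes \sigma)(x) \leq \rho\, (\tau \otimes \sigma)((y - t)_+)
\]
for all $\tau \in \T(A)$ and $\sigma \in \ET(B)$. Then there are
$f_1, \ldots, f_m \in \Aff_{++}$ and $v_1, \ldots, v_m \in \Cu(B)$ such that
\[
[x'] \leq \sum_l \sft{\rho' f_l} \otimes v_l \andeqn
\sum_l \sft{f_l} \otimes v_l \leq [y] .
\]
\end{prp}

\begin{proof}
Choose $\ep \in (0, \frac{1}{10})$ such that
$\nu = (1 + \ep)^4 (1 - 3 \ep)^{-1} (1 - \ep)^{-6}$ satisfies
$\nu \rho < \rho'$. Choose $n \geq 3$ so large that the conclusion of
Lemma~\ref{Slice}, with $D = M$, holds for $x$ with $s = 1 / n$ and
tolerance $\ep$, and for $y$ with $s = 3 / n$ and tolerance $t$. Apply
Lemma~\ref{Labels} to $\{ x, y \}$ with $\kappa = \ep / (2 n)$, getting
$a_l$ and $\tau_l$. Write $x_l = x_{\tau_l}$ and $y_l = y_{\tau_l}$.

First, we replace the $a_l$ by projections. Let $L \geq 1 / \ep$ be an
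integer. Since $M$ has real rank zero, there is a finite row $r_l$ of
projections in $M$ such that $c_l = L^{-1} r_l r_l^*$ is within $2 / L$ of
$a_l$. Put $w_l = L^{-1/2} r_l$ and $e_l = E_{r_l}$. Then
\[
w_l e_l = w_l, \qquad w_l w_l^* = c_l, \qquad \tau(e_l) = L \tau(c_l) .
\]
Each $a_l$ is full in $A$, and each $\tau \in \T(M)$ restricts to an element
of $\T(A)$. So we can fix $L$ so large that each $e_l$ is full, that
$\| 1 - \sum_l c_l \| \leq \ep / n$, and that, for $\tau \in \T(M)$ and
$z \in \{ x, y \}$,
\begin{equation}\label{EqC}
| \tau(c_l) - \tau(a_l) | \leq \ep \tau(a_l), \qquad
\| (\tau \otimes \id)(c_l z) - \tau(c_l) z_l \|
 \leq \tfrac{\ep}{n} \tau(c_l) .
\end{equation}
For $1 \leq i \leq n$, let $e_{l, i}$ be a copy of $e_l$. Let
$e = \bigoplus_{l, i} e_{l, i} \in M_R(M)$ and $D = e M_R(M) e$. By
Proposition~\ref{Admissible}, Theorem~\ref{RI} applies to $D$ and the
projections $e_{l, i}$. The tracial states of $D$ are multiples of
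restrictions of elements of $\T(M)$.

Second, define continuous functions on $[0, 1]$ by
\[
\chi_i(r) = \min \big( 1, (n r - i)_+ \big) \andeqn
\beta_i(r) = \big( \chi_i(r) / (n r) \big)^{1/2}, \quad \beta_i(0) = 0 .
\]
Then $\beta_i^2 \leq \chi_i$ and $\sum_{i = 1}^n \beta_i^2 = g_{1/n}$. For
$z \in \{ x, y \}$, let $T_z$ be the row over $M \otimes B$ whose block with
index $(l, i)$ is $z^{1/2} (w_l \otimes \beta_i(z_l))$. Then
\begin{equation}\label{EqTT}
T_z T_z^* = z^{1/2} \Big( \sum_l c_l \otimes g_{1/n}(z_l) \Big) z^{1/2}
\leq (1 + \ep) z .
\end{equation}
Also, $T_z^* T_z \in D \otimes B$, and $\Gamma_{l, i}^\tau(T_z^* T_z)$ is
equal to $\beta_i(z_l) (\tau \otimes \id)(c_l z) \beta_i(z_l)$. By
(\ref{EqC}),
\begin{equation}\label{EqGamma}
\frac{1 - \ep}{n L} \tau(e_l) \chi_i(z_l)
\leq \Gamma_{l, i}^\tau(T_z^* T_z)
\leq \frac{1 + \ep}{n L} \tau(e_l) \chi_i(z_l) .
\end{equation}

Third, we bound $[y]$ from below. Put $\gamma_0 = (1 - \ep) / (n L)$, and
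\[
N = (1 + \ep)^{-2} \Big( T_y^* T_y
 + \gamma_0 \bigoplus_{l, i} e_{l, i} \otimes (1 - \chi_i(y_l)) \Big) .
\]
Then $0 \leq N \leq 1$. By (\ref{EqGamma}), Theorem~\ref{RI} applies with
$\gamma = (1 + \ep)^{-2} \gamma_0$ and $\gamma' = (1 - \ep) \gamma$. It
gives $P_{l, i} \leq e_{l, i}$ with $P N P \geq c P$ and
$\tau(P_{l, i}) \geq (1 - \ep)^5 \tau(a_l) / n$. The element
$Y = \bigoplus_{l, i} P_{l, i} \otimes (y_l - \frac{i + 1}{n})_+$
annihilates the second term of $N$. So $Y T_y^* T_y Y \geq c Y^2$, and
$Y \precsim y$ over $M \otimes B$ by (\ref{EqTT}).
Proposition~\ref{Descent}(\ref{D2}) now gives
$\sum_l \sft{f_l} \otimes v_l \leq [y]$, where
\[
f_l = (1 - \ep)^6\, \widehat{a}_l / n \andeqn
v_l = \sum_{i = 1}^n \big[ \big( y_l - \tfrac{i + 2}{n} \big)_+ \big] .
\]

Fourth, we bound $[x']$ from above. Put $\widetilde{x} = T_x T_x^*$. By
(\ref{EqTT}) and the choice of $n$, we have
$\| \widetilde{x} - x \| < 2 \ep$. Put
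$z = (\widetilde{x} - (1 - 3 \ep))_+$. Using $x x' = x'$ at the first step
and Lemma~\ref{Basic}(2) at the second step, we get
\[
x' \precsim (x - (1 - \ep))_+ \precsim z .
\]
Let $\varphi(r) = \min(1, r / (1 - 3 \ep))$, and let $G$ be the continuous
function on $[0, \infty)$ with $G \geq 0$ and $r G(r)^2 = \varphi(r)$. Put
$W = T_x^* G(\widetilde{x})$. Then $W^* W = \varphi(\widetilde{x})$ and
$W W^* = \varphi(T_x^* T_x)$. By (\ref{EqGamma}),
\[
\Gamma_{l, i}^\tau(W W^*) \leq \theta \tau(e_l),
\qquad \mbox{where} \qquad
\theta = \frac{1 + \ep}{(1 - 3 \ep) n L} .
\]
Apply Theorem~\ref{RI} to $e - W W^*$, with $\gamma = 1 - \theta$ and
$\gamma' = 1 - (1 + \ep) \theta$. We get $c' \in (0, 1)$ and projections
$P_{l, i}' \leq e_{l, i}$, with sum $P'$, such that
$\| P' W \|^2 \leq 1 - c'$ and
\[
\tau(e_{l, i} - P_{l, i}') \leq (1 + \ep) \theta \tau(e_l)
\leq \frac{(1 + \ep)^3}{(1 - 3 \ep) n} \tau(a_l) .
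\]
Thus $W^* (e - P') W \geq \varphi(\widetilde{x}) - (1 - c')$. Since
$\varphi(\widetilde{x}) z = z$, it follows that
$z W^* (e - P') W z \geq c' z^2$. The block of $W$ with index $(l, i)$ has
the left factor $1 \otimes \beta_i(x_l)$. Therefore, over $M \otimes B$,
\[
x' \precsim z \precsim W^* (e - P') W
\precsim \bigoplus_{l, i} (e_{l, i} - P_{l, i}')
 \otimes \big( x_l - \tfrac{i}{n} \big)_+ .
\]
Proposition~\ref{Descent}(\ref{D1}) now gives
\begin{equation}\label{EqUpper}
[x'] \leq \sum_l \sft{\nu f_l} \otimes u_l,
\qquad \mbox{where} \qquad
u_l = \sum_{i = 1}^n \big[ \big( x_l - \tfrac{i}{n} \big)_+ \big] .
\end{equation}

Finally, we compare $u_l$ with $v_l$. By the choice of $n$, the element $y$
is at distance less than $t$ from
$y^{1/2} (1 \otimes g_{3/n}(y_l)) y^{1/2}$. Lemma~\ref{Basic}(2) and the
trace property give, for $\sigma \in \ET(B)$,
\[
(\tau_l \otimes \sigma)((y - t)_+)
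\leq \sigma \big( g_{3/n}(y_l) y_l \big)
= \sigma \big( (y_l - \tfrac{3}{n})_+ \big) .
\]
Using functional calculus at the first and third steps, and this estimate
together with the hypothesis at the second step, we get
\[
d_\sigma(u_l) \leq n \sigma(x_l)
\leq n \rho\, \sigma \big( (y_l - \tfrac{3}{n})_+ \big)
\leq \rho\, d_\sigma(v_l) .
\]
Since $\rho < \rho' / \nu$, Lemma~\ref{TensorComp} gives
$\sft{\nu f_l} \otimes u_l \leq \sft{\rho' f_l} \otimes v_l$. Combine this
with (\ref{EqUpper}).
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{Main}
Let $A$ be a simple unital pure C*-algebra on which every normalized
$2$-quasitrace is a trace. Let $B_0$ be an exact C*-algebra. Then
$A \otimes B_0$ is pure.
\end{thm}

\begin{proof}
If $\T(A) = \varnothing$, then $A$ is purely infinite \cite{Ror04}, hence
strongly purely infinite \cite{BK04}. Then $A \otimes B_0$ is strongly
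purely infinite by \cite{KS}. So $2 u = u$ for all
$u \in \Cu(A \otimes B_0)$, and $A \otimes B_0$ is pure.

Assume $\T(A) \neq \varnothing$, and let $B$ be the unitization of
$B_0 \otimes \cK$. Then $\Cu(A \otimes B_0)$ is an ideal of
$\Cu(A \otimes B)$, and its elements are classes of positive contractions in
$A \otimes B$. For such a contraction $a$ and for $s > 0$, put
$a_s = \min(1, a / s)$. Then $[a_s] = [a]$ and
$a_s (a - s)_+ = (a - s)_+$.

Let $a, b \in A \otimes B_0 \otimes \cK$ be positive contractions, and let
$r > 0$. Put $x' = (a - 2 r)_+$ and $x = ((a - r)_+)_r$, so that $x x' = x'$
and $[x] = [(a - r)_+]$. Suppose that $s, \rho_0 > 0$ satisfy
\begin{equation}\label{EqRank}
d_{\tau \otimes \sigma}((a - r)_+)
\leq \rho_0\, d_{\tau \otimes \sigma}((b - s)_+)
\end{equation}
for all $\tau \in \T(A)$ and $\sigma \in \ET(B)$. Put $y = b_s$. For
$t \in (0, 1)$, we have
$(\tau \otimes \sigma)((y - t)_+) \geq
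(1 - t) d_{\tau \otimes \sigma}((b - s)_+)$. So Proposition~\ref{Sandwich}
applies with $\rho = \rho_0 / (1 - t)$. Taking $t$ small, for every
$\rho' > \rho_0$ we get $f_l$ and $v_l$ such that
\begin{equation}\label{EqFinal}
[(a - 2 r)_+] \leq \sum_l \sft{\rho' f_l} \otimes v_l \andeqn
\sum_l \sft{f_l} \otimes v_l \leq [b] .
\end{equation}

Suppose that $(k + 1) [a] \leq k [b]$. For each $r > 0$, there is $s > 0$
with $(k + 1) [(a - r)_+] \leq k [(b - s)_+]$. So (\ref{EqRank}) holds with
$\rho_0 = k / (k + 1)$. Taking $\rho' = 1$ in (\ref{EqFinal}) gives
$[(a - 2 r)_+] \leq [b]$. Since $r$ is arbitrary, $[a] \leq [b]$.

Now let $u' \ll [a]$ and $k \in \N$. Choose $r > 0$ with
$u' \leq [(a - 2 r)_+]$. Then (\ref{EqRank}) holds with $b = a$, $s = r$,
and $\rho_0 = 1$. Take $\rho' = (k + 1) / k$ in (\ref{EqFinal}), and set
$w = \sum_l \sft{f_l / k} \otimes v_l$. Then $k w \leq [a]$ and
$u' \leq (k + 1) w$. In particular, $w \in \Cu(A \otimes B_0)$.
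\end{proof}

By Haagerup's theorem \cite{Haa14}, the hypothesis on quasitraces holds when
$A$ is exact. This gives the following answer to (\ref{Problem}).

\begin{cor}\label{Exact}
Let $A$ and $B$ be exact C*-algebras. Suppose that $A$ is simple and pure,
and that $A \otimes \cK$ contains a nonzero projection. Then $A \otimes B$
is pure.
\end{cor}

\begin{proof}
Passing to a full corner does not change the Cuntz semigroup (see, for
example, \cite[Proposition~3.28]{AE25}). So we may replace $A$ by a unital
corner of $A \otimes \cK$, and apply Theorem~\ref{Main}.
\end{proof}

\section{Examples}\label{SecEx}

We close with some situations to which Theorem~\ref{Main} applies.

\begin{eme}
Let $G$ be a nonabelian free group or, more generally, a countable
acylindrically hyperbolic group with no nontrivial finite normal subgroup.
Then $C^*_{\mathrm{r}}(G)$ is selfless \cite{AGKP25, Oza25}. So it is simple
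and pure, and its trace is its only normalized $2$-quasitrace
\cite{Rob25, APTV}. By Theorem~\ref{Main},
\[
C^*_{\mathrm{r}}(G \times H)
\cong C^*_{\mathrm{r}}(G) \otimes C^*_{\mathrm{r}}(H)
\]
is pure for every exact discrete group $H$. This includes all amenable
groups $H$, so the amenable radical of $G \times H$ can be any amenable
group.
\end{eme}

\begin{eme}
A $\mathrm{II}_1$ factor $\cN$, regarded as a C*-algebra, is simple and
pure, and its trace is its only normalized $2$-quasitrace. So
$\cN \otimes B$ is pure for every exact $B$, although $\cN$ is not exact.
\end{eme}

\begin{eme}
Let $A$ be as in Theorem~\ref{Main}, with $\T(A) \neq \varnothing$. Let $B$
be any simple unital exact C*-algebra with a tracial state. Then
$A \otimes B$ is simple, stably finite, and pure. Lin proved in \cite{Lin25}
that such a unital algebra has stable rank one. So $A \otimes B$ has stable
rank one, whatever the stable rank and the radius of comparison of $B$ may
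be.
\end{eme}

Our proof uses the linearity of traces on $A$, and quasitraces need not be
traces \cite{OAI26b}. It also relies on the simplicity of $A$, and on the
exactness of $B$.

\begin{qst}
Does Theorem~\ref{Main} hold without the assumption on quasitraces, for
non-simple $A$, or for non-exact $B_0$?
\end{qst}

\end{document}
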